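\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
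\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Finiteness for very stable bundles]{Arithmetic finiteness and hyperbolicity \\ for very stable bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bundle over a curve of genus $g \ge 2$ is very stable if it has no nonzero nilpotent Higgs field. We prove an analogue of the Shafarevich conjecture over number fields for such bundles: on a fixed curve, only finitely many bundles of given rank and determinant have very stable reduction outside a given finite set of places. This holds under a congruence on the rank, degree and genus. It covers rank two on every nonhyperelliptic curve, symplectic bundles of every rank in genus two, and at least one degree for every rank and every curve. The proof recovers a bundle from its maximal line subbundles.

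For orthogonal bundles of any rank at least three on any curve, we show that the bundles with very stable reduction are not Zariski dense. For every semisimple group, we show that families of very stable bundles satisfy the big Picard theorem, and that the base of a family of maximal variation is of log general type.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g \ge 2$ over $\cc$, and consider the ruled surface $\pp V$ attached to a bundle $V$ of rank two. The section of $\pp V$ given by a line subbundle $L \subset V$ has obstruction space
\[
H^1(X, \Hom(L, V/L)) \ \cong \ H^0(X, \Hom(V/L, L) \otimes K_X)^* .
\]
Thus the obstruction spaces of all sections vanish exactly when there is no nonzero nilpotent map $V \to V \otimes K_X$. Following Drinfeld and Laumon \cite{La}, one then calls $V$ \textsl{very stable}. The same definition applies in any rank. For a principal $G$-bundle, one requires that $\ad V \otimes K_X$ have no nonzero nilpotent section.

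The degrees of maximal subbundles define the Segre stratification, studied by Lange and Narasimhan \cite{LN} in rank two, and by Choe and Hitching \cite{CH} for symplectic and orthogonal bundles. Its strata are swept out by projective spaces of extensions. The very stable bundles form a dense open subset of the top stratum. Our purpose is to show that this subset behaves quite differently from the unirational variety containing it, and resembles instead the moduli space of smooth curves.

We first fix some notation. For a connected semisimple group $G$, we write $\M_X(G)$ for the moduli space of semistable $G$-bundles. The moduli space of semistable vector bundles of rank $r$ and determinant $\Lambda$ is $SU_X(r,\Lambda)$. Symplectic and orthogonal bundles of rank $r$ are regarded as principal bundles for $\Sp_r$ and $\SO_r$.

For the arithmetic statements, $k \subset \cc$ is a number field, $S$ is a finite set of places containing those above $2$ and $\infty$, and $\cO_S$ is the ring of $S$-integers. We assume that $X$ comes from a smooth projective curve $\cX$ over $\cO_S$. A bundle over $X$ has \textsl{very stable reduction outside $S$} if it comes from a bundle over $\cX$ which is very stable on every geometric fibre. Every very stable bundle defined over $\overline{\qq}$ has this property for suitable $k$ and $S$. Our main result is the following.

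\begin{theorem} \label{main}
Let $r \ge 2$ and $d$ be integers satisfying one of the conditions
\begin{itemize}
\item[(a)] $d + g \equiv 2 \bmod r$;
\item[(b)] $d + g \equiv 1 \bmod r$, and $X$ has genus two or is not hyperelliptic.
\end{itemize}
\begin{enumerate}
\item For each line bundle $\Lambda$ of degree $d$, only finitely many vector bundles over $X$ of rank $r$ and determinant $\Lambda$ have very stable reduction outside $S$.
\item If $d = 0$ and $r$ is even, only finitely many symplectic bundles of rank $r$ over $X$ have very stable reduction outside $S$.
\end{enumerate}
\end{theorem}

By duality, $d$ may be replaced by $-d$ in the congruences. For $r = 2$ one of the two congruences always holds. For $g = 2$, condition (a) covers bundles of trivial determinant and symplectic bundles of all ranks. Stable reduction would not suffice: if $x_0 \in \cX(\cO_S)$, the nowhere split extensions of $\cO(x_0)$ by $\cO$ give infinitely many bundles which are stable on every fibre.

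Let us comment on earlier work. The model for Theorem \ref{main} is the Shafarevich conjecture for curves, proven by Faltings \cite{F1}. The complement of the very stable locus was named the \textsl{wobbly locus} by Donagi and Pantev \cite{DP1}, in whose approach to the geometric Langlands correspondence it carries the singularities of the Hecke eigensheaves. Pal and Pauly \cite{PP} described it in rank two, and showed that the scheme of maximal subbundles of a very stable bundle is nondegenerate. Pauly and Pe\'on-Nieto \cite{PPN} and Zelaci \cite{Ze} characterized very stability by the finiteness of the Hitchin map. For intersections of two quadrics, the fundamental group of the very stable locus is studied in \cite{BM}. We have not found results on integral points of the very stable locus in the literature.

In the orthogonal case we obtain a weaker conclusion, but without any condition on the curve.

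\begin{theorem} \label{mainorth}
For every $r \ge 3$, the orthogonal bundles with very stable reduction outside $S$ are not Zariski dense in either component of $\M_X(\SO_r)$.
\end{theorem}

We do not prove finiteness for arbitrary structure groups. We do prove, in general, the geometric properties which should imply it according to the Lang--Vojta conjectures.

\begin{theorem} \label{mainhyp}
Let $G$ be any connected semisimple group and $X$ any curve of genus $g \ge 2$. Let $f \colon Y \to \M_X(G)$ be the classifying map of a holomorphic family of very stable $G$-bundles.
\begin{enumerate}
\item If $Y$ is a punctured disc, then $f$ extends holomorphically over the puncture.
\item Let $Y$ be the complement of $s$ points in a smooth projective curve $\overline Y$ of genus $q$, and let $\mathcal L$ be ample on $\M_X(G)$. If $f$ is not constant, then
\[
0 \ < \ \deg_{\overline Y} f^* \mathcal L \ \le \ c \, (2q - 2 + s),
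\]
where $c > 0$ depends only on $X$, $G$ and $\mathcal L$. In particular, $f$ is constant if $Y = \cc$.
\item If the family is algebraic, $Y$ is smooth and quasi-projective, and $f$ is generically finite onto its image, then $Y$ is of log general type.
\end{enumerate}
\end{theorem}

The strategy for Theorem \ref{main} is to study the scheme $M(V)$ of maximal line subbundles. Very stable reduction of $V$ forces good reduction of $M(V)$, and the congruences say that $M(V)$ is a curve or is finite. This allows us to encode $V$ by a rational point of a fixed abelian variety, where Faltings' approximation theorem applies.

In \S 2 we show that the very stable locus is quasi-affine. In \S 3 we recover every very stable $V$ from $M(V)$ and some accompanying data. Theorems \ref{main} and \ref{mainorth} are proven in \S 4. In \S 5, which is independent of \S\S 3--4, we prove Theorem \ref{mainhyp} using the branch divisor of the Hitchin map.

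\section{The very stable locus}

In this section we collect the basic consequences of very stability. We write $U$ for the very stable locus in $\M_X(G)$ or in $SU_X(r,\Lambda)$. In the latter case, $\ad V$ means the bundle of traceless endomorphisms.

\subsection{Parabolic reductions}

The following standard lemma holds for semisimple groups over $\cc$, and for $\GL_r$, $\Sp_r$ and $\SO_r$ over any algebraically closed field of characteristic different from two. For a reduction to a parabolic subgroup $P$, we use $\fg$, $\fp$ and $\fu$ also for the bundles associated to the Lie algebras of $G$, of $P$ and of its unipotent radical.

\begin{lemma} \label{unobstructed}
Every reduction of a very stable bundle $V$ to a parabolic subgroup satisfies $H^1(X, \fg/\fp) = 0$. In particular $\chi(\fg/\fp) \ge 0$, and $V$ is stable.
\end{lemma}

\begin{proof}
The Killing form, or the trace form for classical groups, identifies $(\fg/\fp)^*$ with $\fu$. So $H^1(X,\fg/\fp)$ is dual to $H^0(X, \fu \otimes K_X)$, which consists of nilpotent Higgs fields. Riemann--Roch then gives $\deg (\fg/\fp) \ge (g-1) \dim G/P$.
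\end{proof}

\subsection{The Hitchin map}

Let $d_i \ge 2$ be the degrees of the basic invariant polynomials on $\fg$. These polynomials define the Hitchin map
\[
h_V \colon \ H_V := H^0(X, \ad V \otimes K_X) \ \longrightarrow \ B := \bigoplus_i H^0(X, K_X^{d_i}) .
\]
For stable $V$, both spaces have dimension $(g-1)\dim \fg$. The coordinates of $h_V$ are homogeneous polynomials; let $N$ be the product of their degrees. Very stability means that $h_V^{-1}(0) = \{0\}$. In this case $h_V$ is finite and flat of degree $N$ (compare \cite{PPN, Ze}), and the same holds in families.

\begin{proposition} \label{quasiaffine}
The locus $U$ is open and quasi-affine.
\end{proposition}

\begin{proof}
The spaces $H_V$ form a vector bundle $\cH$ on the stack of stable bundles. The resultant of the coordinates of $h_V$ is a section of $(\det \cH)^{-N}$, which is nonzero exactly at the very stable bundles. Now $\det \cH$ is the determinant of cohomology of $\ad V \otimes K_X$, and a negative power of it descends to an ample line bundle on the moduli space \cite{DN, F3}. So $U$ is open and carries a trivial ample line bundle.
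\end{proof}

\begin{lemma} \label{integral}
Let $U$ be the very stable locus in $SU_X(r,\Lambda)$, with $\Lambda$ defined over $k$, or in $\M_X(\Sp_r)$. There is a locally closed embedding $U \subset \mathbb A^m$ over $k$ under which all bundles with very stable reduction outside $S$ have coordinates in $\cO_S$.
\end{lemma}

\begin{proof}
Consider the stack $\mathcal U$ over $\cO_S$ of very stable bundles of the given type on the fibres of $\cX$. For vector bundles, the determinant is fixed as a section of $\Pic_{\cX/\cO_S}$. Very stability is an open condition, since nilpotence is a closed condition on the projectivized space of Higgs fields. The underlying vector bundles are semistable by Lemma \ref{unobstructed}; in the symplectic case, note that a maximal destabilizing subbundle would be isotropic. Hence $\mathcal U$ is of finite type, and so
\[
H^0(\mathcal U_k, \cO) = H^0(\mathcal U, \cO) \otimes_{\cO_S} k .
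\]
Take any embedding $U \subset \mathbb A^m$ over $k$. After multiplication by a nonzero constant, its coordinates extend to $\mathcal U$. They then take values in $\cO_S$ on $\mathcal U(\cO_S)$.
\end{proof}

\section{Maximal line subbundles and reconstruction criteria}

Here $V$ is a very stable vector bundle, or a very stable symplectic bundle, of rank $r \ge 2$ and degree $d$. We assume that $d + g - 1 \equiv \e \bmod r$ with $\e \in \{0,1\}$, and define the integer $e$ by
\[
d + re - (r-1)(g-1) \ = \ \e .
\]
Let $M(V)$ be the Quot scheme of invertible subsheaves $L^{-1} \subset V$ with $\deg L = e$.

\subsection{The scheme of maximal line subbundles}

\begin{lemma} \label{smooth}
Every point of $M(V)$ is a subbundle. For a family of very stable bundles over a base on which $2$ is invertible, the schemes $M(V)$ form a smooth projective family of relative dimension $\e$.
\end{lemma}

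\begin{proof}
For both $\GL_r$ and $\Sp_r$, the space $\pp^{r-1}$ is of the form $G/P$. So a line subbundle of degree $-e'$ is a parabolic reduction, and it has $\chi(\fg/\fp) = \e + r(e'-e)$. By Lemma \ref{unobstructed} we have $e' \ge e$, which gives the first statement. Thus $M(V)$ is a scheme of sections of $\pp V \to X$, and the obstruction spaces vanish by the same lemma.
\end{proof}

For the rest of this section we work over $\cc$. Put $J = \Pic^e(X)$, fix $x_0 \in X$, and let $\cP$ be the Poincar\'e bundle on $X \times J$ which is trivial on $\{x_0\} \times J$. The map $x \mapsto \cP_x$ embeds $X$ in $\widehat J = \Pic^0(J)$. Consider the functor
\[
\Phi(F) \ = \ R\,\mathrm{pr}_{J*} ( \mathrm{pr}_X^* F \otimes \cP ) .
\]
It is obtained by twisting $F$ by $\cO_X(ex_0)$, pushing forward to $\widehat J$, and applying Mukai's equivalence of derived categories \cite{Mu}.

Let $D$ be a reduced divisor of large degree on $X$. Then $\Phi(V)$ is represented by the complex of vector bundles
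\begin{equation} \label{complex}
\cW := \Phi(V(D)) \ \longrightarrow \ \cF := \bigoplus_{y \in D} V(D)|_y \otimes \cP_y
\end{equation}
in degrees $0$ and $1$. The duals of the Picard bundles of line bundles of large degree are ample \cite[VII, \S 2]{ACGH}. Embedding $V(D)$ in a sum of such line bundles makes $\cW$ a subbundle of a sum of Picard bundles. Hence $\cO(1)$ is ample on the bundle $\pp \cW$ of lines in $\cW$. The scheme $M(V)$ is the zero scheme in $\pp \cW$ of a section of
\[
\cE := \cF \otimes \cO(1),
\]
which is a direct sum of ample line bundles. Writing $l$ for its rank, we have $\dim \pp \cW = l + \e$. By Lemma \ref{smooth}, the Koszul complex $\wedge^\bullet \cE^*$ resolves $\cO_{M(V)}$.

Let $u \colon M(V) \to J$ be the projection and $\cN = \cO(1)|_{M(V)}$. The universal subbundle on $X \times M(V)$ is $(\cP \otimes \cN)^{-1}$, where we omit pullbacks from the notation. In particular, $\cN$ does not depend on $D$.

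\subsection{The case of a curve}

\begin{criterion} \label{curvecase}
Suppose $\e = 1$. Then $M(V)$ is a connected curve of genus at least two, $u$ is an embedding, and
\[
V^* \ \cong \ \mathrm{pr}_{X*} \big( (\cP \otimes \cN)|_{X \times M(V)} \big) .
\]
In particular, the triple $(M(V), u, \cN)$ determines the vector bundle $V$.
\end{criterion}

\begin{proof}
By Kodaira vanishing, $H^j(\wedge^i \cE^*) = 0$ for $i \ge 1$ and $j \le l$. The Koszul complex has length $l$, so $H^0(\cO_{M(V)}) = H^0(\cO_{\pp \cW}) = \cc$. Thus $M(V)$ is nonempty and connected.

The scheme-theoretic fibres of $u$ are the projective spaces $\pp H^0(X, V \otimes L)$. So $u$ is either constant or an embedding. If it were constant, the trivial bundle $u^*T_J$ would be a quotient of the normal bundle $\cE|_{M(V)}$, which is ample. Hence $u$ is an embedding. The normal bundle of $M(V)$ in $J$ is a nonzero quotient of $\cE|_{M(V)}$, so it has positive degree. This degree is $\deg K_{M(V)}$.

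Now fix $x \in X$, and choose $D$ not containing $x$. By Mukai's equivalence,
\[
H^0(\pp \cW, \cO(1) \otimes \cP_x) = \Hom(\Phi(V(D)), \Phi(\cO_x)) = \Hom(V(D), \cO_x) = V_x^* .
\]
Twist the Koszul complex by $\cO(1) \otimes \cP_x$. The term with $i = 1$ becomes a sum of pullbacks of the bundles $\cP_x \otimes \cP_y^{-1}$ with $y \in D$. These are nontrivial elements of $\Pic^0(J)$, so they have no cohomology. The terms with $i \ge 2$ are sums of inverses of ample line bundles, and have no cohomology in degrees $\le l$. Therefore the natural map
\[
V_x^* \ \longrightarrow \ H^0(M(V), \cN \otimes \cP_x)
\]
is an isomorphism. As this holds for all $x$, the formula for $V^*$ follows from Grauert's theorem.
\end{proof}

\subsection{The finite case}

For general bundles of rank two, the problem of recovering $V$ from its maximal subbundles was studied by Choe, Choy and Park \cite{CCP}. We need a statement for all very stable bundles.

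\begin{criterion} \label{finitecase}
Suppose $\e = 0$, and that $X$ has genus two or is not hyperelliptic. Let $V$ and $V'$ be as above, with the same rank and determinant. If the finite sets $u(M(V))$ and $u(M(V'))$ coincide, then $V \cong V'$ as vector bundles.
\end{criterion}

\begin{proof}
Put $n = g-1$. This is the difference of the ranks of $\cF$ and $\cW$.

\textit{Step 1.} Since $M(V)$ is finite, the kernel of (\ref{complex}) at a point of $u(M(V))$ is a line. Near such a point, the map is the direct sum of an isomorphism and a column of $g$ functions. These functions define both $M(V)$ and the ideal $\mathcal I$ of maximal minors. By Lemma \ref{smooth}, $\mathcal I$ is therefore the ideal of the reduced set $u(M(V))$. This set has the expected codimension $n+1$, so the Eagon--Northcott complex
\[
0 \to \Sym^n \cW \to \Sym^{n-1} \cW \otimes \cF \to \cdots \to \wedge^n \cF \to \mathcal I \otimes \det \Phi(V)^{-1} \to 0
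\]
is exact. In other words, the derived symmetric power of (\ref{complex}) is
\[
\Sym^n \Phi(V) \ \cong \ \mathcal I \otimes \det \Phi(V)^{-1} \, [-n] .
\]
The line bundle $\det \Phi(V)$ depends only on the class of $V$ in $K_0(X)$, that is, on its rank and determinant. Hence $\Sym^n \Phi(V) \cong \Sym^n \Phi(V')$.

\textit{Step 2.} Let $\pi \colon X^n \to \Sym^n X$ be the quotient map and $a \colon \Sym^n X \to \widehat J$ the Abel--Jacobi map. Let $V^{(n)}$ be the subsheaf of $\pi_* \big( V(ex_0)^{\boxtimes n} \big)$ invariant under the symmetric group. It is locally free, being a direct summand of a locally free sheaf. By the K\"unneth formula, $\Sym^n \Phi(V)$ is the Mukai transform of $Ra_* V^{(n)}$. So Step 1 gives
\[
Ra_* V^{(n)} \ \cong \ Ra_* V'^{(n)} .
\]
The map $a$ is a closed embedding over the complement of the locus of moving linear systems. If $g = 2$, this locus is empty. If $X$ is not hyperelliptic, Martens' theorem \cite[IV, \S 5]{ACGH} gives $\dim W^j_{g-1} \le g - 2j - 2$ for $j \ge 1$, so its preimage in $\Sym^n X$ has codimension at least two. In either case $V^{(n)} \cong V'^{(n)}$. For $g = 2$ this completes the proof.

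\textit{Step 3.} Let $g \ge 3$, and let $E \subset X^n$ be the union of the diagonals. Pulling back, we obtain an isomorphism $V^{\boxtimes n} \to V'^{\boxtimes n}$ away from $E$. By symmetry, it has the same order of pole $c$ along every component of $E$. Suppose $c > 0$, and restrict the leading term to a general curve
\[
\{ (x, x, y_3, \ldots, y_n) : x \in X \} .
\]
On this curve $\cO(E)$ has degree $(2-2g) + 2(n-2) = -4$. So we obtain a nonzero section of $\Hom(V \otimes V, V' \otimes V')$ twisted by a line bundle of degree $-4c$. This is impossible, since $\Hom(V \otimes V, V' \otimes V')$ is semistable of degree zero.

Thus the isomorphism extends to $X^n$, and so does its inverse. Restricting it to $X \times \{ \mathrm{point} \}$ and applying the Krull--Schmidt theorem, we get $V \cong V'$.
\end{proof}

By Serman \cite{Se}, a point of $\M_X(\Sp_r)$ is determined by its underlying vector bundle. So in the symplectic case, both criteria determine $V$ as a point of $U$.

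\section{Bundles with very stable reduction}

In this section we prove Theorems \ref{main} and \ref{mainorth}. We may enlarge $k$ and $S$ whenever convenient, since a bundle with very stable reduction keeps this property. We use the Hermite--Minkowski theorem, and the following theorems of Faltings.

\begin{itemize}
\item[(F1)] There are only finitely many smooth projective curves over $k$ of a given genus at least two with good reduction outside $S$ \cite{F1}.
\item[(F2)] Let $A$ be an abelian variety over $k$, with a logarithmic height $\mathrm{ht}$ attached to an ample line bundle. Let $E \subset A$ be a closed subvariety, $v$ a place of $k$ and $\kappa > 0$. Then the $v$-adic distance to $E$ satisfies $-\log d_v(P,E) \le \kappa \, \mathrm{ht}(P) + O(1)$ for $P \in (A \setminus E)(k)$ \cite[Theorem 2]{F2}.
\item[(F3)] An irreducible subvariety of an abelian variety with a Zariski dense set of $k$-points is a translate of an abelian subvariety \cite{F4}.
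\end{itemize}

\subsection{A criterion for finiteness}

The next statement is a variant of the argument by which Faltings \cite{F2} treats integral points on affine open subsets of abelian varieties.

\begin{criterion} \label{dioph}
Let $A$ be an abelian variety over $k$, and let $\Gamma \subset (A \times \mathbb A^m)(\overline k)$ be constructible. Suppose that $\Gamma \to A$ is injective and that $\Gamma \to \mathbb A^m$ has finite fibres. Then $\Gamma \cap \big( A(k) \times \cO_S^m \big)$ is finite.
\end{criterion}

\begin{proof}
Suppose not, and let $Z$ be a component of positive dimension of the closure of this set. It is defined over $k$, and a dense open subset of it lies in $\Gamma$. So $Z$ is birational to the closure $Z'$ of its image in $A$, and is generically finite over its image in $\mathbb A^m$. Below, $(P,Q)$ runs over the points of our set in a suitable dense open subset of $Z$.

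The coordinates $Q_j$ are rational functions on $Z'$, regular outside a proper closed subset $E$. Hence there is a constant $C$ such that
\[
\log^+ |Q_j|_v \ \le \ - C \log d_v(P,E) + O(1) \qquad \text{for } v \in S .
\]
Only the places in $S$ contribute to the height of $Q$. By (F2), we obtain $\mathrm{ht}(Q) \le \kappa \, \mathrm{ht}(P) + O(1)$ for every $\kappa > 0$.

On the other hand, affine coordinates of $P$ satisfy fixed monic equations whose coefficients are rational functions of $Q$. This gives $\mathrm{ht}(P) \le C' \, \mathrm{ht}(Q) + O(1)$ for some $C'$. Taking $\kappa < 1/C'$, we see that $\mathrm{ht}(P)$ is bounded. By Northcott's theorem the points are finite in number, contradicting their density in $Z$.
\end{proof}

\subsection{Vector bundles and symplectic bundles}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose there are infinitely many such bundles $V$. We may assume that $x_0 \in X(k)$, and identify $J$ with the Jacobian of $X$. By Lemma \ref{integral}, the bundles define infinitely many points of $U \cap \cO_S^m$.

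By Lemma \ref{smooth}, each $M(V)$ extends to a smooth projective scheme over $\cO_S$. These schemes belong to a smooth projective family over the stack $\mathcal U$, which is of finite type. So after passing to an infinite subset, we may assume that their numerical invariants are constant. These are the cardinality of $M(V)$ if $\e = 0$, and the genus of $M(V)$ and the degrees of $u$ and $\cN$ if $\e = 1$.

\textit{Case} (a). Here $\e = 1$. By Criterion \ref{curvecase} and (F1), we may assume that all the $M(V)$ are isomorphic over $k$ to one curve $C$. The maps $C \to J$ of given degree fall into finitely many classes up to translation, as the degree is a positive definite quadratic form on the lattice $\Hom(\mathrm{Jac}(C), J)$. So we may also assume that
\[
u = u_0 + \alpha \quad \text{and} \quad \cN = \cN_0 \otimes \nu ,
\]
where $u_0$ and $\cN_0$ are fixed and $(\alpha, \nu)$ is a $k$-point of $A = J \times \mathrm{Jac}(C)$. Define
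\[
\Gamma = \big\{ (\alpha, \nu, V) \in A \times U \ : \ (M(V), u, \cN) \cong (C, u_0 + \alpha, \cN_0 \otimes \nu) \big\} .
\]
This set is constructible, being the image of a scheme of isomorphisms of finite type. Its projection to $A$ is injective by Criterion \ref{curvecase}. Its projection to $U$ has finite fibres because $\mathrm{Aut}(C)$ is finite. This contradicts Criterion \ref{dioph}.

\textit{Case} (b). Here $\e = 0$, and the schemes $M(V)$ are finite \'etale over $\cO_S$ of a fixed degree $\mu$. By Hermite--Minkowski, all their points are rational over a single number field, which we may take to be $k$. Put $A = J^\mu$ and
\[
\Gamma = \big\{ (L_1, \ldots, L_\mu, V) \in A \times U \ : \ u(M(V)) = \{ L_1, \ldots, L_\mu \} \big\} .
\]
The projection to $A$ is injective by Criterion \ref{finitecase}, and the projection to $U$ has finite fibres. Again this contradicts Criterion \ref{dioph}.
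\end{proof}

\subsection{Orthogonal bundles}

No congruence is needed here, because the dimension of a smooth quadric equals its index. We start with the case to which the others will be reduced.

\begin{lemma} \label{pgl}
The $\PGL_2$-bundles with very stable reduction outside $S$ are not dense in either component of $\M_X(\PGL_2)$.
\end{lemma}

\begin{proof}
Their Brauer classes come from the finite group $H^2(\cX, \mu_2)$, and vanish over $\overline k$. After enlarging $k$ and $S$, each of the given bundles is therefore the projectivization of a vector bundle $V$ over $\cX$. By the Mordell--Weil theorem, we may twist so that only finitely many determinants occur. So it suffices to prove nondensity in $SU_X(2,\Lambda)$. If $\e = 1$, this follows from Theorem \ref{main}.

If $\e = 0$, then $M(V)$ has $2^g$ points (see \cite[\S 4]{CH}). Let $Z$ be a component of the finite cover of $U$ parameterizing a bundle $V$ with two distinct maximal subbundles $L_1^{-1}$ and $L_2^{-1}$. The map $L_1^{-1} \oplus L_2^{-1} \to V$ degenerates along a divisor $T \in |L_1 \otimes L_2 \otimes \Lambda|$ of degree $g-1$. The class of $V$ as an extension of $L_1 \otimes \Lambda$ by $L_1^{-1}$ lies in the kernel of
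\[
H^1(X, L_1^{-2} \otimes \Lambda^{-1}) \ \to \ H^1(X, L_1^{-2} \otimes \Lambda^{-1}(T)) ,
\]
which has dimension at most $g-1$. So the fibres of $Z \to \Sym^{g-1} X$ have dimension at most $g + (g-2)$. As $\dim Z = 3g-3$, this map is dominant. Hence $Z$ dominates the theta divisor in $\Pic^{g-1}(X)$.

By Hermite--Minkowski, our bundles lift to points of the cover over a fixed number field. If they were dense, the theta divisor would have a dense set of points over this field, contradicting (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainorth}]
For $r = 3, 4$ there is a surjection $\SO_r \to \PGL_2$ which identifies $\mathfrak{pgl}_2$ with a direct factor of $\mathfrak{so}_r$. It preserves very stability, and each component of the first moduli space dominates a component of the second. So Lemma \ref{pgl} applies. We assume $r \ge 5$ and argue by induction.

Let $L^{-1} \subset V$ be an isotropic line subbundle, and put $W = (L^{-1})^\perp / L^{-1}$. For this reduction,
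\[
\fg/\fp = W \otimes L \quad \text{and} \quad \chi(\fg/\fp) = (r-2)(\deg L + 1 - g) .
\]
As in Lemma \ref{smooth}, the pairs $(V,L)$ with $\deg L = g-1$ therefore form a finite \'etale cover $\mathcal Z$ of the stack of very stable bundles, over $\cO_S$.

This cover is nonempty over both components. Indeed, let $W$ be an orthogonal sum of $r-2$ line bundles of order dividing two, with trivial determinant. Since $r - 2 \ge 3$, both values of $w_2(W)$ occur. For general $L$ of degree $g-1$, the bundle $W \otimes L$ has no cohomology. So the subbundle $L^{-1}$ of $L^{-1} \oplus W \oplus L$ persists under all small deformations of this orthogonal bundle, and some of these are very stable.

For $(V,L)$ in $\mathcal Z$, the bundle $W$ is very stable. For a nilpotent Higgs field on $W$ lifts to a section of $\fp \otimes K_X$ acting as zero on $L^{-1}$, because the obstruction lies in
\[
H^1(X, \fu \otimes K_X) = H^0(X, W \otimes L)^* = 0 ,
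\]
and the lift is nilpotent. Moreover, the map $(V,L) \mapsto W$ is smooth, since passing from $P$-bundles to bundles for a quotient of $P$ is smooth. So over $\cc$ each component of $\mathcal Z$ dominates a component of $\M_X(\SO_{r-2})$.

By Hermite--Minkowski, after enlarging $k$ the given bundles all lift to $\cO_S$-points of $\mathcal Z$. If they were dense in a component, their lifts would be dense in a component of $\mathcal Z$. The bundles $W$ would then contradict the statement for $r-2$.
\end{proof}

\section{Hyperbolicity for arbitrary structure group}

In this section we prove Theorem \ref{mainhyp}. Passing to the adjoint group preserves very stability and induces a finite map of moduli spaces. So we assume that $G$ is adjoint.

\subsection{Monodromy of the Hitchin fibration}

Let $\ft$ be a Cartan subalgebra, $W$ the Weyl group, and $\fd$ the reduced equation of the discriminant in $\ft/W$. A point $b \in B$ defines a section $\fd(b)$ of a power of $K_X$, and a $W$-cover $X_b \to X$ branched at its zeros. For simple $G$, let $B^\circ \subset B$ be the dense open set where these zeros are simple. In general, let $B^\circ$ be the product of these sets for the simple factors. We use the following facts from \cite{Hi, F3, DG}; see also \cite[\S 1]{DP2}.

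\begin{itemize}
\item[(H1)] On the cotangent bundle of the Kuranishi space of a stable bundle, the coordinates of the Hitchin map Poisson commute.
\item[(H2)] The Higgs bundles with invariants in $B^\circ$ have a fine moduli space $\Higgs^\circ$, which is smooth and projective over $B^\circ$. The components of the fibre $\Higgs_b$ are torsors under an abelian variety $A_b$, and $H^1(A_b, \qq) \cong (H^1(X_b,\qq) \otimes \ft_\qq)^W$ as local systems on $B^\circ$.
\end{itemize}

For $g \ge 4$, the complement of $B^\circ$ is described in detail by Fringuelli \cite{Fr}. We need only the following statement, but in every genus.

\begin{lemma} \label{double}
Let $G$ be simple. Outside a subset of codimension two in $B$, all zeros of $\fd(b)$ have order at most two.
\end{lemma}

\begin{proof}
Among the $2$-jets of arcs in $\ft/W$, those on which $\fd$ vanishes to order three have codimension at least three. This is clear for jets centred at a smooth point of the discriminant, or on a stratum of codimension at least three. Along a stratum of codimension two the stabilizer is dihedral, so $\fd$ has multiplicity two, and there is a further condition on the tangent vector.

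The map from $B$ to the space of $2$-jets at $x \in X$ is surjective when $H^1(X, K_X^{d_i}(-3x)) = 0$ for all $i$. This holds unless $g = 2$ and $x$ is a Weierstrass point. Letting $x$ vary, it remains to treat each of these six points.

Evaluation at such a point $x$ is still surjective, so we may assume that $b(x)$ is a smooth point of the discriminant. This is a condition of codimension one. Some partial derivative of $\fd$, say the $i$-th, is nonzero at $b(x)$. The bundle $K_X^{d_i}$ has a section vanishing to order exactly two at $x$. Adding a multiple of it to $b$ changes the second order term of $\fd(b)$ at $x$. So a zero of order three imposes a second condition.
\end{proof}

\begin{proposition} \label{monodromy}
No nonzero class in $H^1(A_b, \qq)$ has a finite orbit under $\pi_1(B^\circ, b)$.
\end{proposition}

\begin{proof}
We may assume that $G$ is simple. Write $H^1(A_b,\qq) = H^1(X, \mathcal T)$, where $\mathcal T$ is the $W$-invariant part of the direct image of the constant sheaf $\ft_\qq$ on $X_b$.

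\textit{Step 1.} We show that the monodromy $\tau$ around a general point of a divisor in $B \setminus B^\circ$ is unipotent. By Lemma \ref{double}, the degeneration takes place in disjoint discs $D_j \subset X$, each containing two branch points of $X_b$. Hence $\tau - 1$ factors as
\[
H^1(X, \mathcal T) \to \bigoplus H^1(D_j, \mathcal T) \to \bigoplus H^1_c(D_j, \mathcal T) \to H^1(X, \mathcal T) .
\]
The monodromy of $\mathcal T$ at each branch point is a reflection. So $\chi(D_j, \mathcal T) = \dim \ft - 2$ and $h^0(D_j, \mathcal T) \le \dim \ft - 1$, which gives $h^1(D_j, \mathcal T) \le 1$. By Poincar\'e duality, the natural map $H^1_c(D_j, \mathcal T) \to H^1(D_j, \mathcal T)$ is an alternating form on a space of dimension at most one. It is therefore zero, and $(\tau - 1)^2 = 0$.

\textit{Step 2.} As $B$ is an affine space, $\pi_1(B^\circ)$ is generated by conjugates of these loops. A vector fixed by a power of a unipotent map is fixed by that map. Hence a class with finite orbit is invariant. By Deligne's theorem of the fixed part \cite[4.1.1]{De}, an invariant class comes from $H^1$ of a smooth compactification of any chosen component of $\Higgs^\circ$. One of these components is birational to the cotangent bundle of the neutral component of $\M_X(G)$, which is unirational \cite{KNR}. So the class is zero.
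\end{proof}

\subsection{The branch divisor of the Hitchin map}

For very stable $V$, let $\delta_V \in \cc[B]$ be the norm of the Jacobian determinant of $h_V$. It is a nonzero weighted homogeneous polynomial of fixed degree, well defined up to a scalar. We have $\delta_V(b) \ne 0$ if and only if $h_V$ is \'etale over $b$. Sending $V$ to $[\delta_V]$ defines a morphism $\beta$ from $U$ to a projective space.

\begin{proposition} \label{quasifinite}
The morphism $\beta$ has finite fibres.
\end{proposition}

\begin{proof}
Otherwise there is a family of very stable bundles over a smooth algebraic curve $Z$, with nonconstant classifying map, along which $[\delta_V] = [\delta]$ is constant. Take $b \in B^\circ$ with $\delta(b) \neq 0$. The sets $h_V^{-1}(b)$ form an \'etale cover of $Z$ of degree $N$, and each of its components maps nonconstantly to $\Higgs_b$.

There are only finitely many connected \'etale covers of $Z$ of degree at most $N$. So the Jacobian $J'$ of the completion of one of them has a nonzero homomorphism to $A_b$ for a set of $b$ of positive measure. The relative Hom scheme is a countable union of schemes finite over $B^\circ$. Hence one of its nonzero components dominates $B^\circ$. The image of $H_1(J',\qq)$ then consists of classes with finite orbit. As $A_b$ is polarized, this contradicts Proposition \ref{monodromy}.
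\end{proof}

We will use elementary Nevanlinna theory on the domain $|t| > \frac12$, with the puncture at infinity; see \cite{NW}. For a holomorphic map $F$ from this domain to a projective space, put
\[
T(\rho, F) = \int_1^\rho \frac{d\sigma}{\sigma} \int_{1 < |t| < \sigma} F^* \omega_{FS} .
\]
The map $F$ extends over the puncture if $T(\rho,F) = O(\log \rho)$. Otherwise $T(\rho,F)/\log \rho \to \infty$, by convexity in $\log \rho$.

\begin{lemma} \label{compare}
For each morphism $\psi$ from $U$ to a projective space, there is a constant $C$ such that
\[
\deg (\psi f) \le C \deg (\beta f) \quad \text{and} \quad T(\rho, \psi f) \le C \, T(\rho, \beta f) + O(\log \rho)
\]
for all algebraic maps $f$ from a curve to $U$, and for all holomorphic maps $f$ from $\{ |t| > \frac12 \}$ to $U$, respectively.
\end{lemma}

\begin{proof}
Let $Z \subset U$ be closed and irreducible. By Proposition \ref{quasifinite}, affine coordinates of $\psi|_Z$ satisfy monic equations whose coefficients are rational functions of the coordinates of $\beta$. The usual bound for the roots of a polynomial gives both inequalities for all $f$ whose image lies in $Z$, but not in a certain proper closed subset of $Z$. We conclude by Noetherian induction.
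\end{proof}

\subsection{Spectral covers of the base}

Consider a family of very stable bundles over a connected complex manifold $Y$. Let $\cH \to Y$ be the vector bundle with fibres $H_V$, with its Hitchin map $h \colon \cH \to B$. Let $\varphi \colon \cH \to T^*Y$ be the transpose of the Kodaira--Spencer map. Then $Y_b := h^{-1}(b)$ is finite and flat of degree $N$ over $Y$.

We call $b \in B^\circ$ \textsl{good} if it is a regular value of $h$, and $\delta(b)$ does not vanish identically on $Y$. By Sard's theorem, almost all $b$ are good. For good $b$, the map $\varphi|_{Y_b}$ is a multivalued $1$-form on $Y$. Let $\varphi_1, \ldots, \varphi_{N'}$ be its distinct local branches, and put
\[
\Delta_b \ = \ \prod_{i \neq j} (\varphi_i - \varphi_j) \ \in \ H^0(Y, \Sym^w \Omega_Y), \qquad w = N'(N'-1) \le N^2 .
\]
This is a nonzero holomorphic symmetric differential. Discriminants of multivalued forms were used to bound ramification by Yamanoi \cite{Ya}, in the study of linear representations of fundamental groups. Here the symplectic structure shows that $\Delta_b$ detects all the ramification of $Y_b$, even if $N' < N$.

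\begin{lemma} \label{divides}
If $b$ is good, then $\Delta_b^N$ vanishes on the divisor of $\delta(b)$, counted with multiplicities.
\end{lemma}

\begin{proof}
We first show that $\varphi \colon Y_b \to T^*Y$ is an immersion. Locally on $Y$ there is a map $j$ from $\cH$ to the cotangent bundle of a Kuranishi space, which is an isomorphism on fibres. The two Liouville forms have the same pullback to $\cH$, so the symplectic forms satisfy $j^*\omega = \varphi^* \omega_Y$.

Suppose $\xi$ is a nonzero tangent vector to $Y_b$ with $d\varphi(\xi) = 0$. Then $\xi$ is vertical over $Y$, so $dj(\xi) \neq 0$. The Hitchin map is a submersion at the image point, and by (H1) the tangent space to its fibre is Lagrangian. This space contains $dj(\xi)$. Hence $\omega(dj(\xi), \cdot)$ is the pullback of a nonzero covector $\eta$ on $B$. On $\cH$ we obtain
\[
\eta \circ dh = j^*\omega(\xi, \cdot) = \varphi^*\omega_Y(\xi, \cdot) = 0 ,
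\]
which contradicts the regularity of $b$.

Now take a general point of a component of the ramification divisor of $Y_b \to Y$. Since $\varphi$ is an immersion there, the sheets which meet give distinct branches $\varphi_i$ with a common limit. So $\Delta_b$ vanishes on the branch locus. The divisor of $\delta(b)$ is the direct image of the ramification divisor, and its multiplicities are less than $N$.
\end{proof}

Pairing the Higgs field with the Kodaira--Spencer map of the universal bundle defines a holomorphic $1$-form $\lambda_b$ on the projective variety $\Higgs_b$. If $\gamma \colon Y_b \to \Higgs_b$ is the classifying map, then
\begin{equation} \label{pullback}
\text{the $\varphi_i$ are the local branches of $\gamma^* \lambda_b$.}
\end{equation}
Fix a projective embedding of $\Higgs_b$. Sending $V$ to the Chow form of the zero-cycle $h_V^{-1}(b)$ defines a morphism $\psi_b$ from $U$ to a projective space.

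\begin{proof}[Proof of Theorem \ref{mainhyp}]
(1) We may take $Y = \{ |t| > \frac12 \}$. Put $T(\rho) = T(\rho, \beta f)$. By Lemma \ref{compare}, it suffices to show that $T(\rho) = O(\log \rho)$. So suppose that $T(\rho)/\log \rho \to \infty$. We trivialize $\Omega_Y$ by $dt$, and write $\langle \cdot \rangle_\rho$ for the mean over the circle $|t| = \rho$.

\textit{Step 1.} For good $b$, let $e_b(t)$ be the sum of $|\varphi|^2$ over the $N$ points of $Y_b$ above $t$. By (\ref{pullback}) and the compactness of $\Higgs_b$, the form $e_b \, i\, dt \wedge d\bar t$ is bounded by a constant multiple of the direct image of $\gamma^*\omega_{FS}$. The norm of a product of $N$ linear forms is comparable to the product of their norms. So this direct image and $(\psi_b f)^*\omega_{FS}$ differ by $dd^c$ of a bounded function. By Jensen's formula and Lemma \ref{compare},
\[
\int_1^\rho \frac{d\sigma}{\sigma} \int_{1 < |t| < \sigma} e_b \, i\, dt \wedge d\bar t \ = \ O(T(\rho) + \log \rho) .
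\]
Borel's growth lemma and the concavity of the logarithm now give
\[
\langle \log (1 + e_b) \rangle_\rho = O(\log T(\rho) + \log \rho)
\]
for $\rho$ outside a set of finite measure.

The elementary symmetric functions of the $N$ values of $\varphi$ are polynomials in $b$ of degree at most $N$. So they are fixed linear combinations of their values at finitely many good points $b_1, \ldots, b_\nu$, with coefficients depending only on $b$. Hence $|\varphi|^2 \le C_b \, (1 + \sum_j e_{b_j})$ on $Y_b$, for every $b$. It follows that there is a single sequence $\rho_n \to \infty$ such that, for all good $b$,
\begin{equation} \label{small}
\langle \log^+ |\Delta_b| \rangle_{\rho_n} = O(\log T(\rho_n) + \log \rho_n) .
\end{equation}

\textit{Step 2.} Choose a nowhere zero holomorphic lift $t \mapsto \delta_t \in \cc[B]$ of $\beta f$, and put
\[
m(\rho, b) = \big\langle \log \big( \| \delta_t \| / |\delta_t(b)| \big) \big\rangle_\rho .
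\]
On the unit ball of $B$, these functions are uniformly bounded below. Their integrals over the ball are uniformly bounded above, since $\int \log |p(b)| \, db$ is bounded below on polynomials $p$ of bounded degree and norm one. By Fatou's lemma, there is a good $b$ for which $m(\rho_n, b)$ is bounded along a subsequence. Jensen's formula and Lemma \ref{divides} give
\begin{align*}
T(\rho) \ &= \ m(\rho, b) + \langle \log |\delta_t(b)| \rangle_\rho + O(\log \rho) \\
&\le \ m(\rho,b) + N \langle \log |\Delta_b| \rangle_\rho + O(\log \rho) .
\end{align*}
With (\ref{small}), we get $T(\rho_n) = O(\log T(\rho_n) + \log \rho_n)$ along the subsequence. This is a contradiction.

\smallskip
(2) and (3). In case (2), the map $f$ is algebraic by (1). In both cases, take a smooth compactification $\overline Y$, with normal crossing boundary $\partial$, to which $\beta f$ extends. Put $\cA = (\beta f)^*\cO(1)$. Choose a good $b$ such that the section $\delta(b)$ of $\cA$ vanishes identically on no component of $\partial$.

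The cover $Y_b$ and the map $\gamma$ are algebraic. In case (2), this is because there are finitely many branch points and $\psi_b f$ is algebraic. Near a general point of a boundary component $\{ z = 0 \}$, each branch of $\gamma$ is therefore holomorphic in a root $z^{1/p}$ and the remaining coordinates, since $\Higgs_b$ is projective. As $d(z^{1/p}) = \frac1p z^{1/p} \, dz/z$, it follows from (\ref{pullback}) that $\Delta_b$ extends to a section of $\Sym^w \Omega_{\overline Y}(\log \partial)$. By Lemma \ref{divides}, we obtain a nonzero map
\begin{equation} \label{VZ}
\Delta_b^N / \delta(b) \ \colon \ \cA \ \longrightarrow \ \Sym^{wN} \Omega_{\overline Y}(\log \partial) .
\end{equation}

In case (2), we have $\deg \cA > 0$ by Proposition \ref{quasifinite}. So (\ref{VZ}) gives $0 < \deg \cA \le N^3 (2q-2+s)$, and Lemma \ref{compare} yields the stated inequality.

In case (3), the line bundle $\cA$ is big by Proposition \ref{quasifinite}. By the theorem of Campana and P\u{a}un \cite{CP}, if a tensor power of $\Omega_{\overline Y}(\log \partial)$ contains a big line bundle, then $K_{\overline Y} + \partial$ is big. This applies to (\ref{VZ}).
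\end{proof}

\begin{remark}
The congruences in Theorem \ref{main} ensure that $\dim M(V) \le 1$. In general, the maximal line subbundles of a very stable bundle form a smooth scheme whose dimension is the residue of $d+g-1$ modulo $r$. It still has good reduction outside $S$, but (F1) no longer applies. In view of Theorem \ref{mainhyp} (3), we expect finiteness for all ranks, degrees and structure groups.
\end{remark}

\end{document}
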